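\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\R{\mathbf{R}}
\def\E{\mathbf{E}}
\def\one{\mathbf{1}}
\def\ep{\varepsilon}
\newcommand{\df}[1]{\textit{#1}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1:}}

\begin{document}

\title{\textsc{Sealed Price \& Choose}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Price \& Choose mechanism of Echenique and N\'u\~nez implements the efficient options in subgame-perfect equilibrium under complete information. We show that an arbitrarily small doubt about preferences can overturn this result, and we repair it. For any number of players, including two, we give one budget-balanced mechanism that implements the efficient options in correlated equilibrium at every profile of quasi-linear utilities. It has an equilibrium under every finite information structure, and all its equilibria are nearly efficient when information is nearly complete, even with interdependent values. For two players and finitely many possible profiles, a finite deterministic version has an error probability of optimal order. With two players, no continuous budget-balanced mechanism with compact message spaces works at all profiles.
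\end{abstract}

\section{Introduction}

Felix and Oscar share an apartment and cannot agree on how to run it. They ask their friend Murray to settle the matter. Murray has no idea what a clean kitchen or a weekly poker night is worth to either of them, but he knows the Price \& Choose mechanism (P\&C) of \cite{EN}. He asks Felix to put a price on each possible arrangement, with prices that add up to zero, and lets Oscar buy the one he likes. If the roommates' preferences are common knowledge, every subgame-perfect equilibrium is efficient.

Now suppose that Oscar is only almost sure of what the arrangements are worth to him, and that Felix may know something he does not. An unexpected price is then a piece of news. Oscar may react to it in a way that hurts Felix, and so Felix may never offer the small discount that would steer him to the efficient arrangement. Echenique and N\'u\~nez ask whether P\&C suffers from this kind of fragility, which \cite{AFHKT} found in other sequential mechanisms. We show that it does, and that the whole surplus can be lost.

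Our main result is that Murray can do better without knowing anything more. We call the procedure \textit{Sealed Price \& Choose}. The two players move at the same time:
\begin{enumerate}
\item The first player submits zero-sum prices and nominates an option. She may add a surcharge, which is occasionally applied to the other options.
\item The second player submits a valuation, and the mechanism buys on his behalf the option that is best for that valuation.
\end{enumerate}
A surcharge of size $r$ triggers, with probability $r^2$, an \emph{audit}: a lottery in which any misreport is strictly costly.

The argument has two halves. If there is a surcharge, the audit makes the second player truthful, and the best prices against a truthful player lead to an efficient option. If there is no surcharge and the outcome is sometimes inefficient, the first player should nominate an efficient option and add a small surcharge. Either the choice moves to her nominee or she collects the surcharge. Her gain is of order $r$, while the audit costs her only an amount of order $r^2$.

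Proposition~\ref{prop:two} keeps the two players, the unrestricted quasi-linear domain and the exact budget balance of the theorem of Echenique and N\'u\~nez, and strengthens its conclusion. Every Nash equilibrium, pure or mixed, is efficient, and so is every correlated equilibrium. The welfare loss goes to zero, uniformly over equilibria, as errors in information and in optimization go to zero. The cost is that the mechanism uses lotteries, although each efficient option is reached by an equilibrium that uses none. We add the following results.
\begin{itemize}
\item Many players. The same conclusions hold for every $n\geq3$, with a continuous mechanism. (Section~\ref{sec:many})
\item Fragility of P\&C. Any option with at least average welfare is a perfect Bayesian equilibrium outcome of P\&C under some arbitrarily small perturbation of information. (Section~\ref{sec:fragile})
\item Finite and continuous mechanisms. With two players and finitely many possible profiles, one can drop surcharges and lotteries by restricting prices to a suitable finite set. The probability of inefficiency is then linear in the noise, which is optimal. Without a restriction on profiles, no finite mechanism works, and neither does any compact continuous one. (Section~\ref{sec:finite})
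\end{itemize}

Section~\ref{sec:review} discusses earlier work, Section~\ref{sec:model} sets up the model, and Section~\ref{sec:two} proves the main result.

\section{Review of the literature}\label{sec:review}

With transfers, subgame-perfect implementation is very permissive \citep{MR}, and P\&C is a particularly simple instance. Its published version \citep{ENpub} also treats many players, non-quasi-linear utility, outside options, price caps and max-min behavior. \cite{FKNR} modify it to change the division of the surplus. These results assume complete information.

Building on \cite{CE}, \cite{AFHKT} show that subgame-perfect implementation of a rule that is not Maskin monotonic does not survive small perturbations of information. Our negative result borrows their use of off-path beliefs. It does not follow from their theorem, because P\&C has a continuum of actions, and because we need the \emph{option} to be wrong and not merely the transfers. There are positive results for sequential mechanisms under particular classes of perturbations: see \cite{CHKSW} for private values, and \cite{ENmult} for a mechanism without transfers. We allow all small perturbations. This is consistent with the impossibility theorem because we implement the efficient options without prescribing the transfers.

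The closest positive results are those of \cite{CKSX}, who implement Maskin monotonic rules in mixed Nash equilibrium and obtain robustness to information perturbations, and of \cite{BCS}, who implement them in correlated equilibrium on a finite set of states. Our audit is a version of the dictator lotteries of \cite{AM}, and the idea of using such lotteries only out of equilibrium is taken from these two later papers. Their mechanisms are built from a given set of states and levy fines. With two players, a fine cannot be handed to the opponent without changing the opponent's incentives. Our main mechanisms use no information on the possible utilities, not even a bound, and balance the budget after every message profile, with two players as well as with more.

Among simultaneous mechanisms for our environment, the multibidding mechanism of \cite{PW} also uses zero-sum vectors and nominations. It is budget balanced and its pure Nash equilibria are efficient. Its smooth version \citep{PQ} is approximately efficient. We need to control mixed and correlated equilibria too, and we do so without the integer games criticized by \cite{Jackson}. Our many-player mechanism penalizes mismatched announcements, as in \cite{Varian}. For existence with two players we rely on endogenous tie-breaking \citep{SZ,JSSZ}. Finally, Proposition~\ref{prop:impossible} is in the spirit of the two-agent impossibility of \cite{VR} for Lindahl allocations, which adapts an argument of Reichelstein. Ours concerns mixed equilibria and asks only for efficiency.

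\section{The Model}\label{sec:model}

\noindent\textbf{Utilities.} There are players $N=\{1,\ldots,n\}$, $n\geq 2$, and a set $A$ of $k\geq2$ options. Player $i$ maximizes the expectation of $u_i(a)+t_i$, where $t_i$ is the transfer received. Let
$P=\{p\in\R^A:\sum_a p(a)=0\}$.
Adding a constant to $u_i$ changes nothing, so we take $u_i\in P$. We write $\|\cdot\|$ for the sup norm and $\max z$ for $\max_a z(a)$. Note that
\begin{equation}\label{eq:max}
\max z\geq \|z\|/k\qquad\text{for all } z\in P.
\end{equation}
Let $\one_S$ be the indicator of $S\subseteq A$, and $e_a=\one_a-\frac1k\one_A\in P$. A \df{rank vector} is an element of $P$ whose $k$ coordinates, once sorted, are spaced one unit apart. We fix an order on $A$, to be used for breaking ties.

\medskip\noindent\textbf{Welfare.} At a profile $u\in P^n$, welfare is $W=\sum_i u_i$. The \df{loss} of option $a$ is $\ell(a)=\max W-W(a)$, and $a$ is \df{efficient} if $\ell(a)=0$.

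\medskip\noindent\textbf{Mechanisms.} In a one-stage mechanism, each profile $m$ of simultaneous messages determines a lottery over options and transfers. It is \df{budget balanced} if the transfers always add up to zero. We write $g_i(m)$ for the expected payoff of $i$ and $\ell(m)$ for the expected loss, both at the true profile.

\medskip\noindent\textbf{Information.} An \df{information structure} is a probability space carrying a random profile $u$ and a signal $s_i$ for each player. It is \df{finite} if $(u,s_1,\ldots,s_n)$ takes finitely many values. It has \df{stakes} $H$ and \df{noise} $\ep$ if $\|u\|\leq H$ and each player has an estimate $v^i=v^i(s_i)\in P^n$ of the profile, with $\|v^i\|\leq H$, such that
\[
\E\,\delta\leq\ep,\qquad\text{where }\delta=\max_i\|v^i-u\|.
\]
Signals may be correlated in any way, and players need not know their own utilities. The definition covers rare large errors, as in \cite{AFHKT}, and also frequent small ones.

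A strategy is a measurable map from signals to messages. Mixed strategies are included by appending an independent random variable to the signal. A strategy profile is an \df{$\eta$-equilibrium} if no player has a deviation whose gain has a well-defined ex ante expectation larger than $\eta$. An \df{equilibrium} is a $0$-equilibrium. A \df{correlated equilibrium} at $u$ is an equilibrium of an information structure whose profile is always $u$. Pure and mixed Nash equilibria are special cases.

\medskip\noindent\textbf{Robust implementation.} A mechanism \df{robustly implements the efficient options, with exponent $\gamma>0$}, if the following hold.
\begin{enumerate}
\item[(I)] At every $u\in P^n$, every correlated equilibrium selects an efficient option with probability one, and every efficient option is the sure outcome of some pure Nash equilibrium.
\item[(II)] For every $H$ there is a constant $C$ such that, in every information structure with stakes $H$ and noise $\ep$, every $\eta$-equilibrium satisfies
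\[\E\,\ell(m)\leq C(\ep+\eta)^\gamma .\]
\item[(III)] Every finite information structure has an equilibrium, possibly mixed.
\end{enumerate}
In a one-stage game every Nash equilibrium is subgame perfect, so (I) alone implies subgame-perfect implementation. The first half of (I) is the case $\ep=\eta=0$ of (II).

Throughout, $\theta=\ep+\eta$. The letter $C$ denotes a positive constant that may change from one occurrence to the next and, unless stated otherwise, depends only on $n$, $k$ and $H$.

\section{Sealed Price \& Choose mechanism}\label{sec:two}

We begin with the audit. For $b\in P$ and a lottery $y\in\Delta(A)$, let
\[
x_a(b)=\frac{\exp b(a)}{\sum_{a'}\exp b(a')},\qquad \kappa(y)=\sum_a y_a\log(ky_a)\in[0,\log k].
\]
To \df{audit} a report $b$ is to draw the option from $x(b)$ and make the author of the report pay $\kappa(x(b))$ to Player 1. With $\mathrm{KL}$ denoting relative entropy,
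\begin{equation}\label{eq:kl}
b\cdot y-\kappa(y)=\log\Big(\frac1k\sum_a \exp b(a)\Big)-\mathrm{KL}\big(y\,\|\,x(b)\big).
\end{equation}
So $x(b)$ maximizes $b\cdot y-\kappa(y)$. The maximum is nonnegative, since the uniform lottery gives zero.

Let $n=2$. The mechanism is as follows.

\medskip\noindent\textbf{Timing.}

\medskip\noindent 1. Player 1 submits prices $p\in P$, a nominee $c\in A$ and a surcharge $r\in[0,1/2]$. At the same time, Player 2 submits a report $b\in P$.

\noindent 2. With probability $r^2$, the report is audited.

\noindent 3. Otherwise a price list $q$ is drawn. It is the plain list $p$ with probability $1-1/k$, and the surcharged list $p+r\one_{A\setminus\{c\}}$ with probability $1/k$. An option $a$ that maximizes $b-q$ is selected, and Player 2 pays $q(a)$ to Player 1.

\medskip\noindent\textbf{Ties.} For (I) and (II) it is enough to break ties in favor of the nominee when possible, and by the fixed order otherwise. To obtain (III) as well, we let the players agree on how to break ties. Each player attaches to the message a label, taken from a countably infinite set, and a \df{tie rule}. A tie rule is a measurable function of $(p,c,r,b)$ and the two labels that gives, for each of the two lists, a lottery over the maximizers of $b-q$. If both players name the same rule, it is applied. If not, the fixed order is used.\footnote{To avoid questions of measurability, a strategy may use at most countably many tie rules.}

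\begin{proposition}\label{prop:two}
Sealed P\&C is budget balanced and robustly implements the efficient options, with exponent $1/7$.
\end{proposition}

We first record what the proof needs about Player 2, in a form that also serves for many players. A \df{menu} is a cost function $\chi$ on $\Delta(A)$, from which a report $b$ picks a maximizer $y(b)$ of $b\cdot y-\chi(y)$. A price list $q$ is the menu $\chi(y)=q\cdot y$, and the audit is the menu $\kappa$. Player $j$ \df{faces menus} if, given the others' messages, his payoff is a term independent of his report $b$ plus a weighted sum of terms $u_j\cdot y(b)-\chi(y(b))$. The menus and weights must be independent of $b$, and the weights nonnegative with sum at most one.

For such a player, reporting $u_j$ is optimal in every menu. His \df{regret} $R_j\geq0$ is the payoff from reporting $u_j$ minus his actual payoff. We call $y(\cdot)$ \df{monotone} if lowering $b$ by a common amount on a set $S$, and recentering, weakly lowers each $y_a$ with $a\in S$ and weakly raises each $y_a$ with $a\notin S$. The audit is monotone, and so is a price list when ties are broken by the fixed order.

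\begin{lemma}\label{lem:menus}
Suppose that player $j$ faces menus and that stakes are $H$.
\begin{enumerate}
\item[(a)] In an $\eta$-equilibrium with noise $\ep$, $\E R_j\leq\eta+2\ep$.
\item[(b)] If the audit has weight $w$, then $R_j\geq w\min\{1,\|b-u_j\|\}^2/C$.
\item[(c)] If all the choice rules are monotone, then for each $b$ there is $b'$ with $\|b'\|\leq 2kH$ that does at least as well, whatever the utility $u_j$ and the others' messages.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In any menu, and however ties are broken, a report $b$ loses at most $2\|b-u_j\|$ relative to the truth. So reporting the estimate $v^j_j$ gains at least $R_j-2\delta$.

(b) By \eqref{eq:kl}, the regret in the audit is $\mathrm{KL}(x(b)\|x(u_j))$. Let $\alpha=\exp(-2H)/(2k)$, so that all coordinates of $x(u_j)$ are at least $2\alpha$. The vector $b-u_j$ equals $\log x(b)-\log x(u_j)$ minus its mean. Hence, if $\|x(b)-x(u_j)\|\leq\alpha$, then $\|b-u_j\|\leq 2\|x(b)-x(u_j)\|/\alpha$. In all cases $\|x(b)-x(u_j)\|\geq\frac\alpha2\min\{1,\|b-u_j\|\}$, and Pinsker's inequality gives the claim.

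(c) Suppose that $\min_S b-\max_{A\setminus S}b>2H$ for some nonempty $S\subsetneq A$. Lower $b$ on $S$ until this gap is $2H$, and recenter to obtain $b'$. In each menu, the optimality of $y(b')$ for $b'$ implies that the payoff changes by at least $(u_j-b')\cdot(y(b')-y(b))$. This is nonnegative: probability moves from $S$ to $A\setminus S$, and every value of $u_j-b'$ outside $S$ is at least as large as every value inside $S$. After at most $k-1$ such operations, consecutive values of the report differ by at most $2H$, so its norm is at most $2kH$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Budget balance holds by construction. Step A constructs the efficient equilibria. Steps B and C bound the loss when the surcharge is large and when it is small, and Step D combines them. These three steps hold however ties are broken. Step E proves existence. We write $R=R_2$.

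\step{A} every efficient option is the outcome of a pure Nash equilibrium.

Conditional on no audit, a truthful Player 2 obtains at least
\begin{equation}\label{eq:guarantee}
\Big(1-\frac1k\Big)\max(u_2-p)+\frac1k(u_2-p)(c)\geq\frac1k\sum_a(u_2-p)(a)=0 .
\end{equation}
He also obtains at least zero in an audit. So $g_2(m)\geq-R$, and by budget balance
\begin{equation}\label{eq:cap}
g_1(m)\leq\max W-\ell(m)+R .
\end{equation}
Let $a^*$ be efficient. Take $b=p=u_2$, $c=a^*$ and $r=0$, and let both players name the rule that favors the nominee. The outcome is $a^*$. Player 2 is truthful, hence optimizing. Player 1 obtains $\max W$, and by \eqref{eq:cap} she cannot obtain more against a truthful report.

\medskip
For Steps B to D, fix an $\eta$-equilibrium of an information structure with stakes $H$ and noise $\ep$, and a number $d\in(0,1/2]$. Let $v=v^1$ be Player 1's estimate and $\hat a$ the first maximizer of $v_1+v_2$. Then $\ell(\hat a)\leq4\delta$.

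\step{B} $\E[\ell(m);\,r>d^2]\leq C(d+\theta/d^6)$.

Let Player 1 deviate, whenever $r>d^2$, to the prices $p'=v_2-5d\,e_{\hat a}$ with no surcharge. Let $G$ be the event that $\delta\leq d$ and $\|b-u_2\|\leq d$. On $G$ we have $\|b-v_2\|\leq2d$, so $\hat a$ is the only maximizer of $b-p'$, and she obtains at least $\max W-10d$. Outside $G$ she obtains at least $-C$. By \eqref{eq:cap}, her gain when she deviates is at least
\[
\ell(m)-R-10d-C\one_{G^c}.
\]
By Lemma~\ref{lem:menus}(b), $r>d^2$ and $\|b-u_2\|>d$ imply $R\geq d^6/C$. Markov's inequality and Lemma~\ref{lem:menus}(a) then give $\Pr(G^c,\,r>d^2)\leq\ep/d+C\theta/d^6$. The expected gain is at most $\eta$, and the claim follows.

\step{C} $\E[\ell(m);\,r\leq d^2]\leq C(d+\theta/d)$.

Let $\rho$ be the rank vector that orders the options as $v_1+p$ does, with ties resolved by the fixed order. Let Player 1 deviate, whenever $r\leq d^2$, to
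\[
p'=p-2d^2\rho,\qquad c'=\hat a,\qquad r'=d .
\]
Fix the profile and the signals. Let $(q,a)$ be the list and the option under the original message, and $(q',a')$ those under the new one, each drawn conditional on no audit and independently of the other. Write $q=p+z$ and $q'=p'+z'$, where $z$ and $z'$ are the realized surcharges, so $0\leq z\leq d^2$. Since $a$ maximizes $b-q$ and $a'$ maximizes $b-q'$, we have $(q-q')(a')\geq(q-q')(a)$. Therefore
\begin{equation}\label{eq:rank}
2d^2\big(\rho(a')-\rho(a)\big)\geq z'(a')-z'(a)-d^2 .
\end{equation}
Define
\[
Y_0=(u_1+q')(a')-(u_1+q)(a),\qquad R_0=\max(u_2-q)-(u_2-q)(a).
\]
There are two cases.

First, suppose that $q'$ is the plain list or that $a'\neq\hat a$. Then $z'(a')\geq z'(a)$, so \eqref{eq:rank} gives $\rho(a')-\rho(a)\geq-1/2$. This difference is an integer, so it is nonnegative, and $(v_1+p)(a')\geq(v_1+p)(a)$. Hence $Y_0\geq z'(a')-2\delta-Cd^2$. Here $z'(a')=d$ if $q'$ is the surcharged list.

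Second, suppose that $q'$ is the surcharged list and $a'=\hat a$. Since $u_1+q=W-(u_2-q)$,
\[
Y_0\geq(u_1+q)(\hat a)-(u_1+q)(a)-Cd^2\geq\ell(a)-4\delta-R_0-Cd^2 .
\]

In both cases,
\begin{equation}\label{eq:point}
Y_0\geq\one_{\{q'\text{ is surcharged}\}}\min\{d,\ell(a)\}-R_0-4\delta-Cd^2 .
\end{equation}
We now average over the two draws. The average of $R_0$ is at most $R/(1-r^2)\leq2R$. Losses are bounded, so $\min\{d,\ell(a)\}\geq d\,\ell(a)/C$, and the average of $\ell(a)$ is at least $\ell(m)-Cr^2$. Let $T$ and $T'$ be Player 1's payoffs conditional on no audit, before and after the deviation. By \eqref{eq:point} and independence,
\[
T'-T\geq d\,\ell(m)/C-C(R+\delta+d^2).
\]
Her payoff $Z$ in an audit does not depend on her message, and $Z\geq-H$. By \eqref{eq:guarantee}, $T\leq\max W+2R$. So her total gain is
\[
(1-d^2)(T'-T)-(d^2-r^2)(T-Z)\geq d\,\ell(m)/C-C(R+\delta+d^2).
\]
Its expectation on $\{r\leq d^2\}$ is at most $\eta$. The claim follows from Lemma~\ref{lem:menus}(a).

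\step{D} (I) and (II) hold.

Steps B and C give $\E\,\ell(m)\leq C(d+\theta/d^6)$ for all $d\in(0,1/2]$. If $\theta=0$, let $d\to0$. If $0<\theta\leq2^{-7}$, take $d=\theta^{1/7}$. For larger $\theta$, (II) holds because losses are bounded. Together with Step A, this also proves (I).

\step{E} (III) holds.

We use the following case of the existence theorem of \cite{JSSZ}. Suppose that there are finitely many players and types, and that action sets are compact metric spaces. Suppose that action profiles are mapped to sets of outcomes, in a compact convex subset of a Euclidean space, by an upper hemicontinuous correspondence with nonempty compact convex values. Suppose finally that payoffs, which may depend on all types, are continuous in actions and outcome and affine in the outcome. Then there is a measurable selection from the correspondence, depending on the actions and on announced types, such that the game in which each player chooses an action and announces a type has a mixed equilibrium.

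Fix a finite information structure with $\|u\|\leq H$, and identify signals with labels. Against reports with $\|b\|\leq2kH+1$, Player 1 receives at most $\min_a p(a)+C$ when there is no audit, and at most $\log k$ when there is one. By \eqref{eq:max}, there is $K$ such that, against these reports, any message with $\|p\|>K$ is worse than one with $p=0$ and $r=0$.

Consider the restricted game in which $\|b\|\leq2kH+1$ and $\|p\|\leq K+1$. An outcome is a pair of lotteries, one for each list, supported on the maximizers of $b-q$. The theorem applies, and gives a tie rule $\tau$ and an equilibrium. Extend $\tau$ by the fixed order to messages and labels outside the restricted game. Let both players follow this equilibrium and name $\tau$.

A deviation that stays in the restricted game and names $\tau$ is unprofitable. After any other deviation, ties are broken by the fixed order. Under that order, by Lemma~\ref{lem:menus}(c) and the choice of $K$, the deviator does at least as well with some message that has $\|b\|\leq2kH$ (for Player 2) or $\|p\|\leq K$ (for Player 1). Let $\rho_0$ be the rank vector that is higher on options that come earlier in the fixed order. Replace $b$ by $b+\lambda\rho_0$, or $p$ by $p-\lambda\rho_0$. Against each message of the opponent, once $\lambda>0$ is small, each list has a unique maximizer, namely the one that the fixed order selects at $\lambda=0$. By bounded convergence, the deviator's expected payoff given the signal is at most a limit of payoffs available in the restricted game. So the deviation is unprofitable.
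\end{proof}

The equilibria of Step A use no lottery and give the same allocations as P\&C. Sealing the choice would not be enough without the surcharge. To see why, let $k=2$, force $r=0$, and let Player 2 report $(M,-M)$ or $(-M,M)$ with equal probability, for a large $M$. No prices give Player 1 more than zero, and $p=u_2$ gives her zero. These prices leave Player 2 indifferent. So there is an equilibrium in which each option is selected half of the time, whichever of them is efficient.

\section{Sealed Price \& Choose with many players}\label{sec:many}

Let $n\geq3$, and call the players in $J=\{2,\ldots,n\}$ \df{responders}. Player 1 now quotes prices to each responder and is fined when they differ from his report. The fine goes to another responder. A discount on the fines takes the place of the surcharge.

\medskip\noindent\textbf{Timing.}

\medskip\noindent 1. Player 1 submits $p_j\in P$ for each $j\in J$, a nominee $c\in A$ and $r\in[0,1/2]$. At the same time, each $j\in J$ submits $b_j\in P$. Set
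\[
\Lambda=1+\sum_{j\in J}\|p_j\|,\qquad F_j=\|b_j-p_j\|,\qquad
\chi_j(y)=p_j\cdot y+\frac\Lambda2\|y-\one_c\|_2^2 ,
\]
and let $y_j$ be the maximizer of $b_j\cdot y-\chi_j(y)$ over $\Delta(A)$.

\noindent 2. A responder $j$ is drawn uniformly. With probability $r^2$, his report is audited. Otherwise the option is drawn from $y_j$ and he pays $\chi_j(y_j)$ to Player 1.

\medskip\noindent\textbf{Transfers.} If $a$ is selected, each responder $i$ who was not drawn pays $p_i(a)$ to Player 1. In addition, for every $i\in J$, Player 1 pays $2F_i-r\min\{F_i,\Lambda\}$ to the responder who follows $i$ in the cyclic order on $J$.

\begin{proposition}\label{prop:many}
For every $n\geq3$, this mechanism is budget balanced and robustly implements the efficient options, with exponent $1/14$.
\end{proposition}

\begin{proof}
All payments are between players, so the budget is balanced. Write $B=\sum_j b_j$, $p=\sum_j p_j$, $F=\sum_j F_j$ and $R=\sum_j R_j$, with sums over $J$. Note that $\|B-p\|\leq F$.

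A responder's report affects his payoff only when he is drawn, so he faces menus. The lottery $y_j$ is the Euclidean projection of $w=\one_c+(b_j-p_j)/\Lambda$ on $\Delta(A)$. It is therefore continuous in the messages, and
\begin{equation}\label{eq:near}
\|y_j-\one_c\|_1\leq kF_j/\Lambda .
\end{equation}
Its coordinates are $(w_a-\mu)^+$ for a threshold $\mu$. Lowering $w$ by $\lambda$ on a set lowers $\mu$ by an amount in $[0,\lambda]$, so $y_j$ is monotone.

We need three facts about Player 1. First, her payoff has the form
\begin{equation}\label{eq:form}
g_1(m)=(1-r^2)T+r^2Z-2F+r\sum_{i\in J}\min\{F_i,\Lambda\},
\end{equation}
where $T$ and $Z$ do not depend on $r$, and $|T|,|Z|\leq C\Lambda$.

Second, whenever the option is drawn from a lottery $y$, each responder $i$ pays her at most $b_i\cdot y+F_i$ in expectation. This is clear if $i$ was not drawn. If he is audited, it follows from $b_i\cdot x(b_i)\geq\kappa(x(b_i))$. In the remaining case it follows from $b_i\cdot y_i-\chi_i(y_i)\geq(b_i-p_i)(c)\geq-F_i$. She pays at least $3F/2$ in fines. So, if $\bar y$ is the overall lottery over options,
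\begin{equation}\label{eq:upper}
g_1(m)\leq(u_1+B)\cdot\bar y-F/2 .
\end{equation}

Third, if $r=0$ then $g_1(m)\geq(u_1+p)\cdot\bar y-2F$. Using \eqref{eq:near} and $\|u_1+p\|\leq C\Lambda$, we get
\begin{equation}\label{eq:lower}
g_1(m)\geq(u_1+B)(c)-CF\qquad\text{if } r=0 .
\end{equation}

\step{A} every efficient option is a pure equilibrium outcome, and (III) holds.

Let $a^*$ be efficient, and take $b_j=p_j=u_j$, $c=a^*$ and $r=0$. The outcome is $a^*$, the responders are truthful, and Player 1 obtains $\max W$. By \eqref{eq:upper} she cannot do better.

Now fix a finite information structure with $\|u\|\leq H$. By Lemma~\ref{lem:menus}(c), responders lose nothing if restricted to $\|b_j\|\leq2kH$. Against such reports, \eqref{eq:upper} and \eqref{eq:lower} show that Player 1 loses nothing if restricted to a large enough ball of prices. The restricted game has compact metric strategy sets and continuous payoffs, so it has a mixed equilibrium \citep{Glicksberg}. This is also an equilibrium of the unrestricted game.

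\medskip
It remains to prove (II). Fix an $\eta$-equilibrium with stakes $H$ and noise $\ep$, and $d\in(0,1/2]$. Let $v=v^1$, and let $\E_1$ be expectation conditional on $s_1$. If a deviation of Player 1 has a gain $Y$ with $|Y|\leq C\Lambda$, then
\begin{equation}\label{eq:interim}
\E\big[(\E_1Y)^+\big]\leq\eta .
\end{equation}
Indeed, she knows $\Lambda$, so she can deviate only when $\E_1Y>0$ and $\Lambda\leq M$. Now let $M\to\infty$.

\step{B} Player 1 can forecast the reports.

Define her forecast by $f_j=p_j$ if $r\leq d^2$, and $f_j=v_j$ if $r>d^2$. Let $G$ be the event that $\sum_j\|b_j-f_j\|$ is at most $d\Lambda$ in the first case, and at most $d$ in the second. We claim that
\begin{equation}\label{eq:bad}
\Pr(G^c)\leq C(d+\theta/d^6).
\end{equation}
If $r>d^2$ and $G$ fails, then $\delta>d/(2n)$ or $\|b_j-u_j\|>d/(2n)$ for some $j$. By Lemma~\ref{lem:menus}(a,b) and Markov's inequality, this has probability at most $C\theta/d^6$.

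If $r\leq d^2$, let her raise $r$ to $2d^2$. By \eqref{eq:form}, the gain $Y$ satisfies $|Y|\leq C\Lambda$ and
\[
Y\geq d^2\min\{F,\Lambda\}-Cd^4\Lambda\geq\Lambda\big(d^3\one_{G^c}-Cd^4\big).
\]
Since $\Lambda\geq1$, we obtain $d^3\Pr(G^c\mid s_1)\leq Cd^4+(\E_1Y)^+$. By \eqref{eq:interim}, $\Pr(G^c,\,r\leq d^2)\leq Cd+\eta/d^3$. This proves \eqref{eq:bad}.

\step{C} on $G$, regrets control both the prices and the loss.

Let $D=\max(u_1+B)-g_1(m)$. By \eqref{eq:upper}, $D\geq F/2\geq0$. We claim that, on $G$,
\begin{equation}\label{eq:control}
\Lambda\leq C(1+D+R)\qquad\text{and}\qquad\ell(m)^2\leq C(D+R+\delta+d).
\end{equation}

Suppose first that $r>d^2$. Then $\|b_j\|\leq H+1$ for all $j$, so $\Lambda\leq C+F\leq C+2D$. Also $\|u_1+B-W\|\leq d+n\delta$, so \eqref{eq:upper} gives $\ell(m)\leq D+2(d+n\delta)$. Since losses are bounded, \eqref{eq:control} follows.

Suppose next that $r\leq d^2$. Define
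\[
h_1=\max(u_1+p)-(u_1+p)(c),\qquad h_j=\max(u_j-p_j)-(u_j-p_j)(c)\quad(j\in J).
\]
With probability at least $3/4$ there is no audit. So \eqref{eq:upper} and \eqref{eq:near} give $D\geq\frac34h_1-CF$, and hence $h_1\leq CD$.

For $j\in J$, we have $h_j\leq C_0\Lambda$ with $C_0=2H+2$. In the menu $\chi_j$, start from $\one_c$ and move probability $\lambda=h_j/(C_0\Lambda)$ to a maximizer of $u_j-p_j$. This raises $j$'s payoff by $\lambda h_j-\Lambda\lambda^2\geq h_j^2/(2C_0\Lambda)$. By \eqref{eq:near}, his actual choice $y_j$ improves on $\one_c$ by at most $CF$. The menu has weight at least $3/(4n)$, so $h_j^2\leq C\Lambda(R+F)$. Thus $h=\sum_{i\in N}h_i$ satisfies
\begin{equation}\label{eq:h}
h\leq CD+C\sqrt{\Lambda(D+R)} .
\end{equation}
On the other hand,
\[
W(c)+h=\max(u_1+p)+\sum_{j\in J}\max(u_j-p_j).
\]
The right side is at least $\max W$, and by \eqref{eq:max} it is also at least $\Lambda/k-C$. So $\ell(c)\leq h$ and $\Lambda\leq C(1+h)$. The latter and \eqref{eq:h} give the first inequality in \eqref{eq:control}. The second is immediate if $D+R>1$. If $D+R\leq1$, then $\Lambda\leq C$ and $\ell(c)\leq C\sqrt{D+R}$. Since $\ell(m)\leq\ell(c)+CF+Cr^2$ by \eqref{eq:near}, the second inequality holds in this case too.

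\step{D} (II) holds.

Let Player 1 deviate to the prices $(f_j)_{j\in J}$, a nominee that maximizes $v_1+\sum_jf_j$, and $r=0$. The new prices have norm at most $C\Lambda$, so $F$ changes by at most $C\Lambda$. By \eqref{eq:form}, her gain $Y$ satisfies $|Y|\leq C\Lambda$. On $G$, applying \eqref{eq:lower} to the new message gives $Y\geq D-2\delta-Cd\Lambda$.

Let $\beta=\Pr(G^c\mid s_1)$ and $\bar D=\E_1[D\one_G]$. Then $\bar D$ is finite and, using \eqref{eq:control} for the second inequality,
\[
\bar D\leq\E_1Y+2\E_1\delta+C(d+\beta)\Lambda,\qquad(1-\beta)\Lambda\leq C(1+\bar D+\E_1R).
\]
If $d+\beta$ is below a small constant depending only on $n$, $k$ and $H$, we substitute the second inequality into the first and absorb the term in $\bar D$ on the left. With \eqref{eq:control}, this yields
\[
\E_1[\ell(m)^2]\leq C\big((\E_1Y)^++\E_1[R+\delta]+d+\beta\big).
\]
If $d+\beta$ is not below that constant, the same inequality holds because losses are bounded. Taking expectations, and using \eqref{eq:interim}, \eqref{eq:bad} and Lemma~\ref{lem:menus}(a), we get $\E[\ell(m)^2]\leq C(d+\theta/d^6)$. Choose $d$ as in Step D of Proposition~\ref{prop:two}. By Jensen's inequality, $\E\,\ell(m)\leq C\theta^{1/14}$.
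\end{proof}

\section{P\&C as a fragile mechanism}\label{sec:fragile}

We now show that P\&C itself has no such property. Recall that in P\&C, Player 1 announces $p\in P$; Player 2 observes $p$, chooses $a$, and pays her $p(a)$. Under our normalization, average welfare over the options is zero.

Given a two-player profile $u$, let $u'=(u_1,-u_1)$. For $\pi\in(0,1)$, consider the following information structure. The profiles $u$ and $u'$ are equally likely. Player 1 observes the profile. Player 2 observes a signal that names the wrong profile with probability $\pi$. The noise is $\pi\|u-u'\|$, which vanishes with $\pi$.

\begin{proposition}\label{prop:fragile}
Let $a$ be an option with $0\leq W(a)<\max W$ at $u$. For every $\pi\in(0,1)$, P\&C has a pure perfect Bayesian equilibrium that selects $a$ whenever the profile is $u$.
\end{proposition}

\begin{proof}
Let $z\in P$ equal $W(a)$ at $a$ and $-W(a)/(k-1)$ elsewhere, and let $p=u_2-z$. Then $a$ maximizes $u_2-p$, and $u_1(a)+p(a)=0$. Moreover $p\neq-u_1$, because $a$ maximizes $z$ but not $W$.

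Player 1 announces $p$ at $u$, and $-u_1$ at $u'$. After $p$, Player 2 believes that the profile is $u$ and chooses $a$. After any $q\neq p$, he believes that it is $u'$ and chooses a maximizer of $-u_1-q$. His choices are optimal given these beliefs. Each signal has positive probability at each profile, so the beliefs follow Bayes' rule on the equilibrium path.

Player 1 has utility $u_1$ at both profiles and obtains zero at both. Announcing $p$ gives her zero. Announcing any $q\neq p$ gives her the minimum of $u_1+q$, which is at most zero because $u_1+q\in P$. So she has no profitable deviation.
\end{proof}

The off-path beliefs are limits of Bayesian posteriors. Let Player 1 tremble to a fixed atomless distribution with full support on $P$, with probability $\zeta^2$ at $u$ and $\zeta$ at $u'$, and let $\zeta\to0$.

For an example, take $u_1=u_2=(1,0,-1)$, the profile that Echenique and N\'u\~nez use when they raise the question. The players agree that the first option is best. Yet for every $\pi$ there is an equilibrium that selects the second, which is no better than choosing at random.

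\section{Finite and continuous mechanisms}\label{sec:finite}

We return to two players. Suppose, as in \cite{AFHKT}, that the designer knows a finite set $U\subset P^2$ of possible profiles. Let $\mathcal B=\{u_2:u\in U\}$. Given a finite set $\Pi\subset P$, \df{finite Sealed P\&C} is the following deterministic, budget-balanced mechanism. Player 1 submits $p\in\Pi$ while Player 2 submits $b\in\mathcal B$. The maximizer $a$ of $b-p$ is selected, and Player 2 pays $p(a)$ to Player 1. The set $\Pi$ will be chosen so that there are no ties. Property (III) holds by Nash's theorem.

\begin{proposition}\label{prop:finite}
For every finite $U$ there are a finite $\Pi$ and a constant $C$ such that finite Sealed P\&C satisfies (I) at all $u\in U$, and the following holds. If the profile and the estimates take values in $U$, and $\pi=\Pr(\delta>0)$, then every $\eta$-equilibrium selects an inefficient option with probability at most $C(\pi+\eta)$.
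\end{proposition}

\begin{proof}
In this proof, constants may depend on $U$.

\step{A} construction of $\Pi$.

Let $L$ be the set of integer combinations of the vectors $e_a$. It has finitely many points in each bounded set. Choose $h>0$ such that every positive loss at a profile in $U$ is at least $2h$. For each $a$, fix a rank vector $\rho_a$ with its maximum at $a$, so $\rho_a(a)=(k-1)/2$. For $\lambda>0$ let
\[
\Pi_\infty=\{b'-\lambda\rho_a+hz:\ b'\in\mathcal B,\ a\in A,\ z\in L\}.
\]
For all but countably many $\lambda$, the coordinates of $b-p$ are distinct for every $b\in\mathcal B$ and $p\in\Pi_\infty$. By \eqref{eq:max}, the maxima of the nonzero vectors $b-b'-hz$ are bounded away from zero. So we may choose such a $\lambda$ small enough that
\begin{equation}\label{eq:rent}
\max(b-p)\geq\lambda(k-1)/2\qquad\text{for all } b\in\mathcal B,\ p\in\Pi_\infty .
\end{equation}
Let $\Pi=\{p\in\Pi_\infty:\|p\|\leq K\}$, with $K$ large enough that $\Pi$ contains all the vectors $b-\lambda\rho_a$. Let $p^0$ be one of these vectors. Player 1 receives at most $\min_a p(a)+C$ when she submits $p$. So, increasing $K$, we may assume that any $p$ with $\|p\|>K-h$ gives her at least one unit less than $p^0$, against every $b\in\mathcal B$ and at every $u\in U$.

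\step{B} every efficient option is a pure equilibrium outcome.

Let Player 2 report $u_2$, which is optimal. If $p$ leads to $a$, Player 1 obtains $W(a)-\max(u_2-p)$. By \eqref{eq:rent} this is at most $\max W-\lambda(k-1)/2$. For any efficient $a^*$, the prices $u_2-\lambda\rho_{a^*}$ lead to $a^*$ and attain this bound.

\step{C} the bound on inefficiency.

Player 2's regret takes finitely many values, and is positive unless the selected option is the maximizer of $u_2-p$. Let $G$ be the event that $\delta=0$ and his regret is zero. By Lemma~\ref{lem:menus}(a), $\Pr(G^c)\leq C(\pi+\eta)$.

Let $v=v^1$, let $\hat a$ be efficient at $v$, and let $I$ be the event that the maximizer of $v_2-p$ is inefficient at $v$. On $I$, let Player 1 deviate to $p-he_{\hat a}\in\Pi$ if $\|p\|\leq K-h$, and to $p^0$ otherwise.

Consider $G\cap I$, where the selected option $a$ is inefficient and maximizes $u_2-p$. A deviation to $p^0$ gains at least $1$. The other deviation lowers the price of $\hat a$ and raises all other prices by $h/k$. So either $a$ is still selected and she gains $h/k$, or $\hat a$ is selected and she gains at least
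\[
(u_1+p)(\hat a)-(u_1+p)(a)-h\geq\ell(a)-h\geq h .
\]
Outside $G$ she loses at most $C$. Hence $\Pr(G\cap I)\leq C(\pi+\eta)$. An inefficient option is selected only on $G^c\cup(G\cap I)$, which proves the bound. The case $\pi=\eta=0$ completes the proof of (I).
\end{proof}

The order $\pi$ cannot be improved by any mechanism. Take two equally likely profiles with no efficient option in common, and let the players see only a public signal that is wrong with probability $\pi\leq1/2$. Given the signal, every option is inefficient with probability at least $\pi$.

One might hope for a finite, or at least compact and continuous, two-player mechanism that works at all profiles with bounded stakes. There is none, even if we ask only about Nash equilibria under complete information. This is why Section~\ref{sec:two} has to deal with ties.

\begin{proposition}\label{prop:impossible}
Consider a budget-balanced two-player mechanism with compact metric message spaces, in which the lottery over options and the expected transfers are continuous in the messages. For every $H>0$, there is a profile with $\|u\|\leq H$ at which some mixed Nash equilibrium selects an inefficient option with positive probability.
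\end{proposition}

\begin{proof}
Suppose not. Fix options $a\neq a'$ and let $w=\one_a-\one_{a'}$. For $t\in(-H,H)$, the game at the profile $(tw,-tw)$ is zero-sum, by budget balance. Its value $V(t)$ to Player 1 is Lipschitz in $t$. For a mixed strategy profile $\sigma$, let $X(\sigma)$ be the probability of $a$ minus the probability of $a'$. Player 1's payoff is $tX(\sigma)$ plus a transfer that does not depend on $t$.

At $(tw+\lambda e_a,-tw)$, with $\lambda>0$ small, the only efficient option is $a$. A mixed equilibrium exists \citep{Glicksberg}, and by assumption it selects $a$ surely. Taking a weak limit point as $\lambda\to0$, we obtain a saddle point $\sigma^+(t)$ of the zero-sum game with $X(\sigma^+(t))=1$. Using $a'$, we likewise obtain a saddle point $\sigma^-(t)$ with $X(\sigma^-(t))=-1$.

The triples $(t,\sigma^+(t),\sigma^-(t))$ at which $V$ is differentiable form an uncountable subset of a separable metric space. One of them is therefore not isolated in this set. So there are a point of differentiability $t$ and a sequence $t_l\to t$, $t_l\neq t$, with $\sigma^\pm(t_l)\to\sigma^\pm(t)$. For $\sigma=\sigma^+$ or $\sigma=\sigma^-$, the saddle-point inequalities give
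\[
(t_l-t)\,X\big(\sigma_1(t),\sigma_2(t_l)\big)\leq V(t_l)-V(t)\leq(t_l-t)\,X\big(\sigma_1(t_l),\sigma_2(t)\big).
\]
Divide by $t_l-t$ and pass to the limit. By continuity, $V'(t)=X(\sigma(t))$. So $V'(t)$ equals both $1$ and $-1$, a contradiction.
\end{proof}

\section{Conclusion}

P\&C depends on the chooser drawing no conclusion from an unexpected price. Once his choice is sealed, and the price setter can profit from a small audit, efficiency holds in every correlated equilibrium and is robust to every small perturbation of information. The designer needs no knowledge of the utilities, and no money enters or leaves the group.

The results have limits. On the unrestricted domain our mechanisms use lotteries out of equilibrium, and so rely on risk neutrality in money. We have removed the lotteries only for two players and finitely many profiles. With two players, our proof of (III) uses agreed tie rules, and we do not know whether a fixed rule would do. Finally, we do not claim that the exponents $1/7$ and $1/14$ are sharp. We leave open whether one deterministic mechanism can satisfy (I)--(III) on the whole domain, and whether it can attain the linear rate of Proposition~\ref{prop:finite} on each finite set of profiles.

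\end{document}
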